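\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\textbf{Population invasion with a heritable Allee threshold: rescue, spreading speeds and convergence to a front}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Alfaro, Girardin, Hamel and Roques \cite{AGHR} for a population structured by space and by its Allee threshold. It is the trait-structured counterpart of the mean-trait system in which Alfaro and Ducrot \cite{AD} proved {\it evolutionary rescue}, and it has no comparison principle. In every dimension, we characterize the parameters for which all populations invade the whole space. We prove that persistence is possible in the two regimes where this was conjectured in \cite{AGHR}. We then show that both {\it pulled} and {\it pushed} invasions occur. In an explicit range of parameters the spreading speed equals the linear speed. In the pushed range, on the line and for rare mutations, solutions converge to a travelling front, whose speed we compute to second order.

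\vspace{0.2in}\noindent\textbf{Key words}. Structured population, Allee effect, evolutionary rescue, spreading speed, travelling front.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification}. 35K57, 35C07, 35R09, 92D15.
\end{abstract}

\section{Introduction}

This paper is about the nonlocal reaction-diffusion problem
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta_xu+\alpha u_{\theta\theta}+u(\rho-\theta)(1-\rho),&t>0,\ x\in\R^N,\ \theta\in\Theta,\\
u_\theta=0,&t>0,\ x\in\R^N,\ \theta\in\partial\Theta,\\
\rho(t,x)=\int_\Theta u(t,x,\theta)\,\d\theta,
\end{cases}
\end{equation}
where $\alpha>0$ and $\Theta=(\theta_-,\theta_+)$ is a bounded interval with $\theta_+<1$. We write $L$ for its length and $\theta_m$ for its midpoint. The initial datum $u_0\geq0$ is continuous, compactly supported and not identically zero, and $\rho_0=\int_\Theta u_0\,\d\theta$. The model was introduced for $N=1$ in \cite{AGHR}, following simulations of Erm and Phillips \cite{EP}.

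Each individual carries its own Allee threshold $\theta$ and has a negative growth rate when the total density $\rho$ is below it. The threshold is inherited, up to mutations of intensity $\alpha$. Integration in $\theta$ gives
\begin{equation}\label{rho}
\rho_t=\Delta\rho+f(\tb,\rho),\qquad f(\theta,r):=r(r-\theta)(1-r),
\end{equation}
where $\tb(t,x)=\rho^{-1}\int_\Theta\theta u\,\d\theta$ is the mean threshold.

If $\tb$ is a constant $\theta$, the behaviour of \eqref{rho} is classical \cite{AW,FM,HR,Rothe}. Small populations die out when $\theta>0$, and all localized populations do when $\theta>\frac12$. Invasions proceed at the speed
$$
c^*(\theta)=2\sqrt{-\theta}\ \text{ if }\theta\leq-\tfrac12,\qquad c^*(\theta)=\sqrt2\,(\tfrac12-\theta)\ \text{ if }\theta>-\tfrac12 .
$$
In the first case the speed is that of the linearized equation and the invasion is called pulled. In the second case it is called pushed.

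To let the threshold evolve, Kanarek and Webb \cite{KW} take the genetic variance to be a constant $\e$, set $\tb=a^2$, and close \eqref{rho} with
\begin{equation}\label{KW}
a_t=\Delta a+2\nabla\ln\rho\cdot\nabla a-\e(1-\rho)a .
\end{equation}
Alfaro and Ducrot \cite{AD} proved that on the line every population then persists, and that it invades if its initial threshold is a constant below $\frac12$. Problem \eqref{pb} asks whether rescue survives when the variance is not prescribed but results from mutation, selection and gene flow.

The known results on \eqref{pb} are those of \cite{AGHR}. They concern $N=1$ and persistence in the weak sense $\limsup_{t\to\infty}\|u(t)\|_\infty>0$. Let $(\lambda_\alpha,\varphi_\alpha)$ be the principal eigenpair
$$
-\alpha\varphi_\alpha''+\theta\varphi_\alpha=\lambda_\alpha\varphi_\alpha\ \text{ in }\Theta,\qquad\varphi_\alpha'(\theta_\pm)=0,\qquad\varphi_\alpha>0,\qquad\textstyle\int_\Theta\varphi_\alpha=1 .
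$$
The eigenvalue $\lambda_\alpha$ increases from $\theta_-$ to $\theta_m$ as $\alpha$ goes from $0$ to $+\infty$. All solutions persist if and only if $\lambda_\alpha\leq0$. Some persist if $\theta_m<\frac12$. None does if $\theta_-\geq\frac12$, or if $\theta_m>\frac12$ and $\alpha$ is large. The ``E.\ or P.\ conjecture'' of \cite{AGHR} asserts that persistence is also possible if $\theta_m=\frac12$, and if $\theta_-<\frac12<\theta_m$ and $\alpha$ is below a sharp threshold. The last case is delicate because mutations drive the mean trait of an established population to $\theta_m$, a value for which fronts retreat. Spreading speeds, travelling fronts and their pulled or pushed nature are listed in \cite{AGHR} as open problems. For structured models of Fisher-KPP type, where the linearized equation determines the speed, we refer to \cite{ACR,BJS}. Our purpose is to study these questions in the presence of the Allee effect.

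\section{Main results}

\begin{definition}
A solution of \eqref{pb} {\rm goes extinct} if $\|\rho(t,\cdot)\|_\infty\to0$ as $t\to+\infty$. It {\rm invades} if $\rho(t,\cdot)\to1$ locally uniformly. Its lower and upper spreading speeds are
$$
\underline c=\sup\Big\{c\geq0:\sup_{|x|\leq ct}|\rho(t,x)-1|\to0\Big\},\qquad
\overline c=\inf\Big\{c\geq0:\sup_{|x|\geq ct}\rho(t,x)\to0\Big\}.
$$
\end{definition}

We first determine when every population is rescued.

\begin{theorem}[Evolutionary rescue]\label{T1}
All solutions of \eqref{pb} invade if and only if either $\lambda_\alpha<0$, or $\lambda_\alpha=0$ and $N\leq2$. In all other cases the solution starting from $\eta u_0$ goes extinct for $\eta>0$ small.
\end{theorem}

We turn to the possibility of invasion for large populations.

\begin{theorem}[Possibility of invasion]\label{T2}\
\begin{itemize}
\item[(i)] If $\theta_m\leq\frac12$, then for every $\alpha>0$ some solutions invade.
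\item[(ii)] If $\theta_-<\frac12$, there are $\alpha_0,R_0>0$, depending only on $N$ and $\Theta$, such that for $\alpha<\alpha_0$ the solution invades whenever
\begin{equation}\label{prep}
\begin{gathered}
\rho_0\leq1,\qquad\rho_0\geq\tfrac12\text{ on a ball of radius }R_0,\\
u_0\text{ is nonincreasing in $\theta$ and vanishes for }\theta\geq\tfrac12 .
\end{gathered}
\end{equation}
\item[(iii)] If $\lambda_\alpha>\frac12$, every solution goes extinct.
\end{itemize}
\end{theorem}

Parts (i) and (ii) settle the two open cases of persistence in \cite{AGHR}. When $\theta_-<\frac12<\theta_m$, invasion is thus possible for small $\alpha$ and impossible for large $\alpha$. We do not prove the remaining part of the conjecture, namely that the transition occurs at a single value of $\alpha$.

For small $\alpha$ we describe the invasion under the following assumption.

\begin{assumption}[Successful introduction]\label{H}
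One has $\theta_-<\frac12$, and either
{\rm(a)} $u_0$ satisfies \eqref{prep}, or {\rm(b)} $\rho_0\leq1$, $\theta_m<\frac12$ and $u$ invades.
\end{assumption}

If $\theta_-<0$ and $\alpha$ is small, Theorem \ref{T1} shows that (b) holds for {\it every} datum with $\rho_0\leq1$.

\begin{theorem}[Spreading speeds]\label{T3}\
\begin{itemize}
\item[(i)] Every solution satisfies $\overline c\leq c^*(\lambda_\alpha)$ if $\lambda_\alpha\leq\frac12$, and $\underline c\geq2\sqrt{-\lambda_\alpha}$ if $\lambda_\alpha<0$. In particular,
$$\underline c=\overline c=2\sqrt{-\lambda_\alpha}\qquad\text{whenever }\lambda_\alpha\leq-\tfrac12 .$$
\item[(ii)] There are $\alpha_0,C>0$, depending only on $N$ and $\Theta$, such that for $\alpha<\alpha_0$ and under Assumption \ref{H},
$$c^*(\theta_-)-C\alpha^{1/3}\leq\underline c\leq\overline c\leq c^*(\theta_-)-C^{-1}\alpha^{1/3}.$$
\end{itemize}
\end{theorem}

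The condition $\lambda_\alpha\leq-\frac12$ is compatible with $\theta_m>0$. The invasion is then pulled although the established population has a strong Allee effect, as observed in \cite{EP}. Our last result treats the pushed range.

\begin{theorem}[Convergence to a pushed front]\label{T4}
Let $N=1$ and $|\theta_-|<\frac12$. There is $\alpha_0=\alpha_0(\Theta)>0$ such that, for $\alpha<\alpha_0$, problem \eqref{pb} has a positive travelling front $\mathcal U_\alpha(x-c_\alpha t,\theta)$, with $\mathcal U_\alpha(-\infty,\cdot)=1/L$ and $\mathcal U_\alpha(+\infty,\cdot)=0$, which attracts all the solutions satisfying Assumption \ref{H}. Precisely, for each of them there is a $C^1$ function $\xi$ such that
$$
\xi'(t)\to c_\alpha,\qquad\sup_{x\geq0,\,\theta\in\Theta}|u(t,x,\theta)-\mathcal U_\alpha(x-\xi(t),\theta)|\to0\qquad\text{as }t\to+\infty,
$$
and symmetrically for $x\leq0$. In particular $\underline c=\overline c=c_\alpha$. Moreover,
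\begin{equation}\label{speed}
c_\alpha=\sqrt2\,\Big(\frac12-\theta_-\Big)-\sqrt2\,\omega\Big(\frac{\alpha}{\frac12-\theta_-}\Big)^{1/3}+o(\alpha^{1/3})\qquad\text{as }\alpha\to0,
\end{equation}
where $-\omega=-1.0187\ldots$ is the largest zero of the derivative of the Airy function.
\end{theorem}

For small $\alpha$, \eqref{speed} gives $c_\alpha>2\sqrt{\max(-\lambda_\alpha,0)}$. With rare mutations, the transition from pulled to pushed invasions therefore takes place at $\theta_-=-\frac12$.

In Section \ref{s:scalar} we show that the solution of \eqref{KW} decays exponentially at the edge of an advancing population, in spite of gene flow from the saturated core. Section \ref{s:rescue} contains the results valid for all $\alpha$. In Section \ref{s:rare} we show that the second moment of the trait in \eqref{pb} is a subsolution of \eqref{KW} with $\e=\alpha^{1/3}$, up to a small source. Theorem \ref{T4} is proved in Section \ref{s:front} by an energy method. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

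\section{Bistable equations with a varying threshold}\label{s:scalar}

We use three classical facts on $w_t=\Delta w+F(w)$, see \cite{AW,FM,HR}. We call $F\in C^1([0,1])$ bistable with threshold $\vartheta$ if it is negative on $(0,\vartheta)$, positive on $(\vartheta,1)$, and has simple zeros at $0$ and $1$.
\begin{itemize}
\item[(F1)] If $F$ is bistable, $\int_0^1F>0$, $r\in(\vartheta,1]$ and $R$ is large, the solution starting from $r\mathbf 1_{B_R}$ tends to $1$ uniformly in $|x|\leq ct$ for some $c>0$.
\item[(F2)] If $F=f(\theta,\cdot)$ with $\theta<1$, there is a decreasing planar front from $1$ to $0$ with speed $c^*(\theta)$, decaying no faster than exponentially. If $\theta<\frac12$ and $R$ is large, the solution starting from $\mathbf 1_{B_R}$ tends to $1$ uniformly in $|x|\leq ct$ for all $c<c^*(\theta)$.
\item[(F3)] If $F(w)=w(1-w)$, every nontrivial solution with values in $[0,1]$ tends to $1$ uniformly in $|x|\leq ct$ for all $c<2$. The same holds for $F(w)=w^2(1-w)$ and $c<1/\sqrt2$ when $N\leq2$.
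\end{itemize}

Fix $\theta_1\in(0,\frac12)$. Multiplying $f(\theta_1,\cdot)$ by a positive function that equals $1$ except near $r=1$, where it is small, we obtain $r_1<1$ and a bistable $F$ with threshold $\theta_1$ such that
$$
\textstyle\int_0^1F>0,\qquad F\leq f(\theta_1,\cdot)\text{ on }[0,1],\qquad F\leq f(\theta_+,\cdot)\text{ on }[r_1,1].
$$
Let $R_0$ be the radius given by (F1) for this $F$ and $r=\frac12$. In this section constants depend only on $N$, $\Theta$ and $\theta_1$.

\begin{assumption}[Low threshold away from saturation]\label{A}
The function $\rho$ solves \eqref{rho} for $t>0$, with $0<\rho\leq1$ and with $\tb$ continuous and valued in $\overline\Theta$. For some $T\in[1,+\infty]$, one has $\tb\leq\theta_1$ wherever $t\leq T$ and $\rho\leq r_1$.
\end{assumption}

For $s\geq0$, let $a_\e(t,x;s)$ be the solution of \eqref{KW} equal to $1$ at time $s$. By this we mean that $v=\rho a_\e$ is the bounded solution of
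\begin{equation}\label{v}
v_t=\Delta v+(1-\rho)(\rho-\tb-\e)v,\qquad v(s,\cdot)=\rho(s,\cdot).
\end{equation}
This change of unknown is taken from \cite{AD}. By comparison, $0\leq a_\e\leq1$.

\begin{theorem}[Selection at the edge]\label{edge}
Under Assumption \ref{A} there are $C,\kappa>0$, independent of $T$, such that
$$(1-\rho(t,x))\,a_\e(t,x;s)\leq Ce^{-\kappa\e(t-s)}\qquad\text{for }0<\e\leq1,\ 0\leq s<t\leq T+1,\ x\in\R^N.$$
\end{theorem}

\begin{proof}
{\bf First step: saturation spreads.} We show that there are $\delta,c_1,\kappa_1>0$ such that, for $1\leq t'\leq t\leq T+1$ and $|x-x'|\leq c_1(t-t')$,
\begin{equation}\label{cone}
\rho(t',x')\geq1-\delta\quad\Longrightarrow\quad1-\rho(t,x)\leq Ce^{-\kappa_1(t-t')}.
\end{equation}
Let $w$ solve $w_t=\Delta w+F(w)$ with $w(0,\cdot)=\frac12\mathbf 1_{B_{R_0}}$. By (F1) and $F'(1)<0$, there are $c_1,\kappa>0$ such that $F(w)\geq\kappa(1-w)$ in the cube $\max_i|x_i|\leq4c_1t$ for large $t$. We compare $1-w$ there with $Ce^{-4\gamma c_1t}\sum_i\cosh(\gamma x_i)$, where $\gamma^2+4\gamma c_1\leq\kappa$. This gives $1-w\leq Ce^{-2\gamma c_1t}$ for $|x|\leq2c_1t$.

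Next, $q=1-\rho$ satisfies $|q_t-\Delta q|\leq Cq$, so
\begin{equation}\label{q}
C^{-1}e^{\Delta}q(t-1,\cdot)\leq q(t,\cdot)\leq Ce^{\Delta}q(t-1,\cdot),\qquad t\geq1 .
\end{equation}
Since $q\leq1$, the Cauchy-Schwarz inequality applied to the heat kernel gives $q(t',z)^2\leq Cq(t',x')$ for $|z-x'|\leq R_0$. For small $\delta$, the hypothesis of \eqref{cone} thus implies $\rho(t',\cdot)\geq\frac12$ on $B_{R_0}(x')$. As $\rho_t\geq\Delta\rho+F(\rho)$ for $t\leq T$, comparison with $w$ proves \eqref{cone} for $t\leq T$, even with $2c_1$ in place of $c_1$. If $T<t\leq T+1$, we may assume $t-t'\geq4$. Then $q(t-1,\cdot)$ is exponentially small on the ball of radius $c_1(t-t')/2$ around $x$, and \eqref{q} gives \eqref{cone}.

\noindent{\bf Second step: strong selection.} Take $\e=\e_0:=2-\theta_->1$ in \eqref{v}. Then $v\leq1$ and $v_t\leq\Delta v-(1-\rho)v$. Suppose $\tau:=t-s\geq4$ and consider the cylinder $[s+1,s+\tau/2]\times B_{c_1\tau/2}(x)$. If $\rho\geq1-\delta$ somewhere in it, \eqref{cone} gives $1-\rho(t,x)\leq Ce^{-\kappa_1\tau/2}$. Otherwise the Feynman-Kac formula, with a standard Brownian motion $\mathcal B$, gives
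$$
v(t,x)\leq e^{-\delta(\tau/2-1)}+\mathbb P\Big(\sup_{[0,\tau]}|\sqrt2\,\mathcal B|\geq c_1\tau/2\Big)\leq Ce^{-\kappa\tau}.
$$
In both cases, and trivially if $\tau\leq4$, we get $\rho(1-\rho)a_{\e_0}\leq Ce^{-\kappa\tau}$. We may take $C\geq1$ and $\kappa\leq\e_0/2$. In the set $\{\rho<\frac12\}$, the function $4Ce^{-\kappa(t-s)}\rho$ is then a supersolution of \eqref{v}, and it lies above $v$ on the parabolic boundary. Hence $(1-\rho)a_{\e_0}\leq4Ce^{-\kappa\tau}$ everywhere.

Finally, H\"older's inequality in the Feynman-Kac formula for \eqref{v} gives $a_\e\leq a_{\e_0}^{\e/\e_0}$ for $\e\leq\e_0$. Therefore $(1-\rho)a_\e\leq((1-\rho)a_{\e_0})^{\e/\e_0}$, which ends the proof.
\end{proof}

\section{Evolutionary rescue}\label{s:rescue}

By \eqref{rho} and the maximum principle,
\begin{equation}\label{sup}
\rho(t,x)\leq1+(\sup\rho_0-1)_+\,e^{-(1-\theta_+)t}.
\end{equation}
The growth rate $G=(\rho-\theta)(1-\rho)$ is therefore bounded. As in \cite{AGHR}, \eqref{pb} has a unique global solution, which is smooth and positive for $t>0$. In this section constants may depend on $\alpha$ and on an upper bound for $\rho_0$.

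\subsection{The trait distribution}

Since $\alpha\varphi_\alpha''=(\theta-\lambda_\alpha)\varphi_\alpha$ changes sign once, we have $\varphi_\alpha'<0$ in $\Theta$ and $\varphi_\alpha''(\theta_\pm)\neq0$. Also $\lambda_\alpha=\int\theta\varphi_\alpha$. Set $\ell_\alpha=\lambda_\alpha-\theta_-\in(0,L/2)$.

\begin{lemma}\label{eig}
One has $\ell_\alpha\,\varphi_\alpha(\theta_-)\leq1$, and $\alpha\mapsto\alpha^{-1/3}\ell_\alpha$ is nonincreasing.
\end{lemma}

\begin{proof}
We drop the index. The function $E=\alpha\varphi'^2-(\theta-\lambda)\varphi^2$ satisfies $E'=-\varphi^2$ and $E(\theta_+)<0$. Hence $\ell\varphi(\theta_-)^2=E(\theta_-)\leq\int\varphi^2\leq\varphi(\theta_-)$. Multiplying $E'=-\varphi^2$ by $\theta-\theta_-$, integrating, and using $\int(\theta-\lambda)\varphi^2=-\alpha\int\varphi'^2$, we find
$$\textstyle3\alpha\int\varphi'^2=\ell\int\varphi^2+LE(\theta_+)\leq\ell\int\varphi^2 .$$
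Since $\d\lambda/\d\alpha=\int\varphi'^2/\int\varphi^2$, this means $3\alpha\,\d\ell/\d\alpha\leq\ell$.
\end{proof}

The next lemma says that the trait distribution ends up between $\varphi_\alpha$ and the uniform distribution. Its proof starts from the comparison with the heat flow used in \cite{BHR,AGHR}.

\begin{lemma}\label{shape}
One has $C^{-1}\rho\leq u\leq C\rho$ for $t\geq1$. For every $\delta>0$ and all large $t$,
\begin{equation}\label{order}
\frac{\varphi_\alpha'}{\varphi_\alpha}-\delta\leq\frac{u_\theta}u\leq\delta\quad\text{in }\R^N\times\Theta,\qquad\lambda_\alpha-\delta\leq\tb\leq\theta_m+\delta\quad\text{in }\R^N .
\end{equation}
If $\rho_0\leq1$ and $u_0$ is nonincreasing in $\theta$, then $u_\theta\leq0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\partial_t-\Delta-\alpha\partial_\theta^2-G$. Then $\mathcal Pu_\theta=-(1-\rho)u$, and $u_\theta=0$ on $\partial\Theta$. The last assertion follows from the maximum principle, after freezing $\rho$ and approximating $u_0$ by smooth data.

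Let $S(\tau)$ be the product of $e^{\tau\Delta}$ and of the Neumann semigroup of $\alpha\partial_\theta^2$. For $\tau\leq1$, $u(t)$ is comparable with $S(\tau)u(t-\tau)$, hence $\rho(t)$ is comparable with $e^{\tau\Delta}\rho(t-\tau)$. The Neumann kernel at time $1$ is bounded above and below, which gives the first assertion. We have $|\partial_\theta S(\tau)w|\leq C\tau^{-1/2}e^{\tau\Delta}\sup_\theta|w|$, so Duhamel's formula on $(t-1,t)$ yields $|u_\theta|\leq C\rho$ for $t\geq2$. The same argument for $u_\theta$, with the Dirichlet semigroup, yields $|u_{\theta\theta}|\leq C\rho$ for $t\geq3$. Consequently $|u_\theta|/u\leq B|\varphi_\alpha'|/\varphi_\alpha$ at $t=3$, for some $B>0$.

Let $\psi(t,\theta)>0$ solve $\psi_t=\alpha\psi_{\theta\theta}-s(t)\theta\psi$ for $t\geq3$ with Neumann conditions, and let $h=\psi_\theta/\psi$. Then $h_t=\alpha h_{\theta\theta}+2\alpha hh_\theta-s$. The function $w=u_\theta-hu$ vanishes on $\partial\Theta$ and satisfies
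$$\mathcal Pw-2\alpha h_\theta w=\big(s(t)-(1-\rho)\big)u .$$
With $s=1$ and $\psi(3,\cdot)=\varphi_\alpha^B$, the maximum principle gives $w\geq0$, and $h\to\varphi_\alpha'/\varphi_\alpha$ uniformly as $t\to+\infty$. With $s=-Ce^{-(1-\theta_+)t}$ and $\psi(3,\cdot)=\varphi_\alpha^{-B}$, it gives $w\leq0$ by \eqref{sup}, and $h\to0$ uniformly. This proves the first part of \eqref{order}.

Thus $ue^{-\delta\theta}$ is nonincreasing and $ue^{\delta\theta}/\varphi_\alpha$ is nondecreasing in $\theta$. Chebyshev's integral inequality gives $\lambda_\alpha-O(\delta)\leq\tb\leq\theta_m+O(\delta)$, and $\delta$ is arbitrary.
\end{proof}

By parabolic estimates, translates $u(t+t_n,x+x_n,\theta)$ with $t_n\to+\infty$ converge along subsequences to bounded entire solutions. These limits satisfy $\rho\leq1$ and $u_\theta\leq0$. If such a limit has $\rho\equiv1$, it is a bounded entire solution of the heat equation, so $u\equiv1/L$.

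\subsection{The hair trigger effect}

\begin{proof}[Proof of Theorem \ref{T1} and of the lower bound in Theorem \ref{T3}(i)]
For $\beta\geq\alpha$ set $p_\beta=L\int_\Theta\varphi_\beta u\,\d\theta$. The function $p=p_\alpha$ is comparable with $\rho$ and satisfies
$$
p_t-\Delta p=-\lambda_\alpha p+L\rho\int_\Theta(1+\theta-\rho)\varphi_\alpha u\,\d\theta .
$$
The right-hand side is at most $-\lambda_\alpha p+Cp^2$. Small data therefore go extinct if $\lambda_\alpha>0$. They also do if $\lambda_\alpha=0$ and $N\geq3$, because small compactly supported data for $p_t=\Delta p+Cp^2$ then yield solutions tending to zero \cite{Fujita}.

If $\lambda_\alpha<0$, the right-hand side is at least $p(-\lambda_\alpha-Cp)$. If $\lambda_\alpha=0$, then $\theta_m>0$, so $\theta_->-\theta_+>-1$ and the right-hand side is at least $\kappa p^2-Cp^3$. Under the condition of the theorem, (F3) gives
$$\liminf_{t\to+\infty}\inf_{|x|\leq ct}\rho(t,x)>0\qquad\text{for all }c<\tilde c,$$
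where $\tilde c>0$, and $\tilde c=2\sqrt{-\lambda_\alpha}$ if $\lambda_\alpha<0$. Every limit of translates with $|x_n|\leq ct_n$, $c<\tilde c$, thus satisfies $\inf\rho>0$. The following claim shows that $u$ invades with $\underline c\geq\tilde c$.
\end{proof}

\begin{claim}\label{liou}
Let $\lambda_\alpha\leq0$. A bounded entire solution with $u_\theta\leq0$ and $0<\inf\rho\leq\sup\rho\leq1$ satisfies $\rho\equiv1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{liou}]
We let $\beta$ increase from $\alpha$ to $+\infty$. Chebyshev's inequality and Lemma \ref{eig} give
\begin{equation}\label{pbeta}
\rho\leq p_\beta\leq\frac{L\rho}{\ell_\beta},\qquad\tb_\beta:=\frac{\int\theta\varphi_\beta u}{\int\varphi_\beta u}\leq\lambda_\beta .
\end{equation}
With $s=\alpha/\beta$ we have $\alpha\varphi_\beta''=s(\theta-\lambda_\beta)\varphi_\beta$, whence
\begin{equation}\label{sweep}
(\partial_t-\Delta)p_\beta=p_\beta\big[(1-\rho)(\rho-\lambda_\beta)+(1-s-\rho)(\lambda_\beta-\tb_\beta)\big].
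\end{equation}
Let us check that
\begin{equation}\label{room}
(1-s)\ell_\beta>L\lambda_\beta\qquad\text{for }\beta>\alpha .
\end{equation}
We may assume $\lambda_\beta>0$. Then $b:=-\theta_-$ satisfies $\ell_\alpha\leq b<\ell_\beta<L/2$. Since $L<1+b$, it follows that $b<1$ and $\ell_\beta<1$. Lemma \ref{eig} gives $s\leq(b/\ell_\beta)^3\leq(b/\ell_\beta)^2$. Hence
$$(1-s)\ell_\beta\geq(\ell_\beta-b)(1+b/\ell_\beta)>\lambda_\beta(1+b)>L\lambda_\beta .$$

The number $\inf p_\beta-(1-\alpha/\beta)$ is continuous in $\beta$ and positive at $\beta=\alpha$. Suppose it vanishes at some $\beta>\alpha$. Passing to a limit of translates, we may assume that the infimum is attained. At the minimum point, \eqref{pbeta} and \eqref{room} give $\lambda_\beta<\rho\leq1-s$. The right-hand side of \eqref{sweep} is then positive, which is impossible at a minimum. Thus $p_\beta>1-\alpha/\beta$ for all $\beta\geq\alpha$. As $\beta\to+\infty$, $L\varphi_\beta\to1$ uniformly, and we get $\rho\geq1$.
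\end{proof}

\subsection{Upper bounds and the balanced case}

\begin{proof}[Proof of Theorem \ref{T2}(iii) and of the upper bounds in Theorem \ref{T3}]
Let $\eta>0$ be small and $r=\rho/(1+\eta)$. For $t\geq t_0$ large, $\sup r<1$ and $\tb\geq\lambda_\alpha-\eta$. Write
$$(\rho-\tb)(1-\rho)=(\rho-\tb)(1-r)+\eta r(\tb-\rho).$$
The last term is positive only if $\rho<\theta_+$, and is then at most $C\eta(1-r)$. Hence $r_t\leq\Delta r+f(\lambda_\alpha-C\eta,r)$.

Let $V$ be the front given by (F2), with speed $c=c^*(\lambda_\alpha-C\eta)$. Since $r(t_0,\cdot)$ has Gaussian decay, comparison with planar fronts in all directions gives $r(t,x)\leq V(|x|-ct-x_0)$ for some $x_0$. If $\lambda_\alpha>\frac12$, then $c<0$ for small $\eta$, and $u$ goes extinct. Otherwise we let $\eta\to0$ and get $\overline c\leq c^*(\lambda_\alpha)$. The upper bound in Theorem \ref{T3}(ii) follows, because $\ell_\alpha\geq\ell_1\alpha^{1/3}$ for $\alpha\leq1$ by Lemma \ref{eig}.
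\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Consider data $u_0=\rho_0(x)/L$ with $\rho_0\leq1$. Then $u_\theta\leq0$, so $\tb\leq\theta_m\leq\frac12$. We claim that there is $\delta>0$, independent of $\rho_0$, such that $\tb\leq\frac12-\delta$ wherever $t\geq2$ and $\rho\in[\frac35,\frac45]$.

If not, a limit of translates gives a solution for $t>-1$ with $u_\theta\leq0$, $\rho(0,0)\in[\frac35,\frac45]$ and $\tb(0,0)=\theta_m$. The last equality forces $u_\theta(0,0,\cdot)\equiv0$. So $u_\theta$ has an interior maximum equal to zero at a point where $\mathcal Pu_\theta=-(1-\rho)u<0$, a contradiction.

Thus $\rho_t\geq\Delta\rho+\tilde F(\rho)$ for $t\geq2$, where $\tilde F$ is the sum of $f(\frac12,\cdot)$ and a nonnegative, nonzero bump supported in $[\frac35,\frac45]$. This function is bistable with positive integral. If $\rho_0=1$ on a large ball, \eqref{q} gives $\rho(2,\cdot)\geq\frac34$ on a large ball, and (F1) applies.
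\end{proof}

\section{Rare mutations}\label{s:rare}

From now on $\theta_-<\frac12$, $\e=\alpha^{1/3}$ is small, and constants depend only on $N$ and $\Theta$. Let $M_0=\frac13(\frac12-\theta_-)^2$. Choose $\theta_1\in(0,\frac12)$ larger than $\theta_-+\sqrt{M_0}$, and also larger than $\theta_m$ if $\theta_m<\frac12$. This fixes $r_1$, $F$ and $R_0$ in Section \ref{s:scalar}.

\begin{lemma}\label{load}
Under Assumption \ref{H} and for $\e$ small, Assumption \ref{A} holds with $T=+\infty$, after a shift in time in case {\rm(b)}. Moreover, for all large $t$,
\begin{equation}\label{key}
(1-\rho)(\tb-\theta_-)\leq C\e\qquad\text{in }\R^N .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_j=\rho^{-1}\int(\theta-\theta_-)^ju\,\d\theta$, so that $\tb-\theta_-=m_1\leq\sqrt{m_2}$. By Khinchine's representation, a nonincreasing probability density on $(0,L)$ is a mixture of uniform densities on intervals $(0,Z)$. If $u_\theta\leq0$, we thus have $m_j=\mathbb E(Z^j)/(j+1)$, hence $m_1m_2\leq\frac23m_3$. In case (a) this holds for all $t>0$, and $m_2\leq M:=M_0$ initially. In case (b), by \eqref{order}, we may shift time so that $m_1m_2\leq\frac34m_3$ and $\tb\leq\theta_1$ for all $t\geq0$, and we set $M:=L^2$. In both cases
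$$m_3-m_1m_2\geq\tfrac14m_2^{3/2}\geq\e m_2-16\e^3 .$$
Since $\int(\theta-\theta_-)^2u_{\theta\theta}\,\d\theta=2\rho-2Lu(t,x,\theta_+)$, the function $v=\rho m_2$ satisfies
\begin{align*}
v_t-\Delta v&\leq2\alpha\rho+(1-\rho)(\rho-\tb)v-\rho(1-\rho)(m_3-m_1m_2)\\
&\leq(1-\rho)(\rho-\tb-\e)v+18\e^3\rho .
\end{align*}
Comparison with \eqref{v} gives
\begin{equation}\label{duh}
m_2(t,x)\leq Ma_\e(t,x;0)+18\e^3\int_0^ta_\e(t,x;s)\,\d s .
\end{equation}

Consider case (a). As $a_\e\leq1$ and $M_0<(\theta_1-\theta_-)^2$, Assumption \ref{A} holds with $T=1$ for small $\e$. Suppose it holds with some $T$. Then \eqref{duh} and Theorem \ref{edge} give $m_2\leq M_0+C\e^2/(1-r_1)$ wherever $t\leq T+1$ and $\rho\leq r_1$. It therefore holds with $T+1$, provided $\e$ is small independently of $T$. By induction it holds with $T=+\infty$.

In both cases, Theorem \ref{edge} and \eqref{duh} now give $(1-\rho)m_2\leq Ce^{-\kappa\e t}+C\e^2$, which implies \eqref{key}.
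\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and of the lower bound in Theorem \ref{T3}(ii)]
Under \eqref{prep}, Lemma \ref{load} gives $\rho_t\geq\Delta\rho+F(\rho)$ for all $t>0$. Hence $u$ invades, by the choice of $R_0$.

Under Assumption \ref{H}, \eqref{key} gives for large $t$
$$\rho_t-\Delta\rho\geq\rho\big[(\rho-\theta_-)(1-\rho)-C\e\big]=\rho(\rho-r_-)(r_+-\rho),$$
with $r_-=\theta_-+O(\e)$ and $1>r_+=1-O(\e)$. Since $u$ invades, (F2) applies after rescaling. It yields $\liminf_{t\to+\infty}\inf_{|x|\leq ct}\rho\geq r_+$ for all $c<r_+c^*(r_-/r_+)=c^*(\theta_-)+O(\e)$. The corresponding limits of translates satisfy $\max(\theta_+,0)<r_+\leq\rho\leq1$. Comparison with $r'=f(\theta_+,r)$ shows that they have $\rho\equiv1$.
\end{proof}

\section{Convergence to a pushed front}\label{s:front}

Here $N=1$, $|\theta_-|<\frac12$, and Assumption \ref{H} holds. We write $o(1)$ for quantities that tend to zero with $\e$, uniformly with respect to time and to the solution. We first show that $\rho$ stays close to the front of the best trait $\theta_-$. We then show that only one entire solution does so. Set
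$$
k=\tfrac1{\sqrt2},\quad c_0=c^*(\theta_-)\in(0,2k),\quad f_0=f(\theta_-,\cdot),\quad P(r)=kr(1-r),\quad U(x)=\frac1{1+e^{kx}} .
$$
Note that $c_0^2/4+\theta_-=(1+2\theta_-)^2/8>0$. Let $X=L^2(\R,e^{c_0x}\d x)$, with product $\ip\cdot\cdot$ and norm $\|\cdot\|$. Let $X^1$ be the corresponding $H^1$ space, with norm $\|\cdot\|_1$, so that $|w(x)|\leq C\|w\|_1e^{-c_0x/2}$. To a profile $\rho$ we associate
$$
W=\rho'+P(\rho),\qquad\cN=\rho''+c_0\rho'+f_0(\rho)=W'+(c_0-P'(\rho))W .
$$
Both vanish for $\rho=U$, and
\begin{equation}\label{weak}
\ip\cN w=-\ip W{w'+P'(\rho)w}.
\end{equation}
Up to sign, $W$ is the shape defect function of An, Henderson and Ryzhik \cite{AHR}, who introduced the energy $\|W\|^2$. For earlier uses of weighted energies, see \cite{FM,GR,MN}.

\subsection{Locating the front}

\begin{claim}\label{PL}
For each $K>0$ there is $\kappa>0$ such that $\|\cN\|\geq\kappa\|W\|$ whenever $\rho,\rho',\rho''\in X$, $0\leq\rho\leq1$ and $|\rho'|\leq K$.
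\end{claim}

\begin{proof}
Let $r_*=\frac12-\frac{c_0}{4k}\in(0,\frac12)$. An integration by parts gives
$$
\ip\cN{(\rho-r_*)W}=\int e^{c_0x}W^2\Big[2k(\rho-r_*)^2+\tfrac12P(\rho)-\tfrac12W\Big]\d x .
$$
The first two terms in the bracket add up to at least some $\delta>0$. Hence
\begin{equation}\label{PL1}
\tfrac\delta2\|W\|^2\leq\|\cN\|\,\|W\|+C\int_{\{W\geq\delta\}}e^{c_0x}\d x .
\end{equation}
Fix $0<\beta<\min(c_0,2k-c_0)$. We show that for each $\eta>0$ there is $C_\eta$ such that $W(x)\geq\delta$ implies
\begin{equation}\label{PL2}
1\leq\int_\R e^{c_0z-\beta|z|}\big(C_\eta\cN^2+\eta W^2\big)(x+z)\,\d z .
\end{equation}
If not, translates of counterexamples converge in $C^1_{\rm loc}$ to some $\rho:\R\to[0,1]$ with $\cN=0$, $W(0)\geq\delta$ and $\int_0^\infty e^{(c_0-\beta)z}W^2<\infty$. The function $H=\frac12\rho'^2+\int_1^\rho f_0$ satisfies $H'=-c_0\rho'^2$. So at $\pm\infty$, $\rho'$ tends to $0$ and $\rho$ tends to zeros of $f_0$. The integral being finite, $\rho(+\infty)$ is $0$ or $1$.

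If $\rho(+\infty)=0$, then $W'/W\to k-c_0$ and the integral diverges. If $\rho(+\infty)=1$, then $H(-\infty)\leq0=H(+\infty)$, so $\rho\equiv1$ and $W\equiv0$. Both cases are contradictory, which proves \eqref{PL2}.

Multiplying \eqref{PL2} by $e^{c_0x}$ and integrating, we bound the integral in \eqref{PL1} by $\frac2\beta(C_\eta\|\cN\|^2+\eta\|W\|^2)$. It remains to choose $\eta$ small.
\end{proof}

For $\gamma>0$ let $\chi(x)=\max(1,e^{-\gamma x})$.

\begin{claim}\label{coer}
For $\gamma$ small and $R$ large there is $\kappa>0$ such that, if $\psi\in X^1$ and $\ip\psi{\chi U'}=0$,
$$
\|\psi'\|^2-\ip{(f_0'(U)+L\mathbf 1_{x<-R}+\gamma^2)\psi}\psi\geq\kappa\|\psi\|_1^2 .
$$
\end{claim}

\begin{proof}
In terms of $e^{c_0x/2}\psi$, the left-hand side is a Schr\"odinger form. Its potential tends to $c_0^2/4+1-\theta_+-\gamma^2$ at $-\infty$ and to $c_0^2/4+\theta_--\gamma^2$ at $+\infty$. It is bounded below by a positive constant outside a compact set independent of $\gamma$ and $R$. If the claim fails along $\gamma_n\to0$, $R_n\to+\infty$, normalized counterexamples therefore have a nonzero weak limit $\psi$, with $\ip\psi{U'}=0$ and $\|\psi'\|^2\leq\ip{f_0'(U)\psi}\psi$. This is impossible, because $-U'>0$ is the ground state of $\partial_x^2+c_0\partial_x+f_0'(U)$, with eigenvalue $0$.
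\end{proof}

We fix such $\gamma$ and $R$, with $\gamma<c_0/2$ and $\gamma\leq\kappa_1/(2c_0)$, where $\kappa_1$ is as in \eqref{cone}. Set $\zeta=\chi^2U'\in X^1$.

\begin{lemma}\label{locate}
There is a $C^1$ function $\xi$ such that, along a subsequence of any $t_n\to+\infty$, the functions $u(t+t_n,x+\xi(t+t_n),\theta)$ and $\xi'(t+t_n)$ converge locally uniformly. The limit $(u,c)$ is an entire solution of \eqref{pb} in a frame moving at speed $c(t)$, and for all $t\in\R$ it satisfies
\begin{equation}\label{class}
\begin{gathered}
0<\rho\leq1,\qquad\|\rho-U\|_1+|c-c_0|\leq C\e,\qquad\ip{\rho-U}\zeta=0,\\
(1-\rho)\chi\leq C,\qquad(1-\rho)(\tb-\theta_-)\leq C\e,\qquad\e u\leq C\rho .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
{\bf First step: the energy becomes small.} In the frame moving at speed $c_0$, \eqref{key} gives $\rho_t=\cN-S$ with $0\leq S\leq C\e\rho$ for large $t$. Also $|\rho_x|\leq C$, by parabolic estimates for \eqref{rho}. Let $E=\frac12\|W\|^2$ and $n=\|\rho\|^2$, which are finite by Gaussian decay. By \eqref{weak},
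$$
E'=-\ip\cN{\rho_t}\leq-\tfrac12\|\cN\|^2+C\e^2n,\qquad|n'|\leq2\|\cN\|\sqrt n+C\e n .
$$
Hence $J=E/n$ satisfies $J'\leq-\|\cN\|^2/(4n)+CJ^2+C\e^2$. By Claim \ref{PL}, there is $J_0>0$ such that $J'\leq-\kappa J+C\e^2$ whenever $J\leq J_0$.

If $J>J_0$ for all large $t$, then $E'\leq-\kappa E$, so $n\leq E/J_0$ decays at a rate independent of $\e$. This contradicts Theorem \ref{T3}(ii), which gives $n\geq e^{-C\e t}$ for large $t$. Thus $J\leq C\e^2$ for large $t$.

\noindent{\bf Second step: the position of the front.} Translate $\rho(t,\cdot)$ so that $\|\rho\|=\|U\|$. Then $\|W\|\leq C\e$ and $\rho\leq Ce^{-c_0x/2}$. The function $w=e^{c_0x/2}(\rho-U)$ solves
$$w'+bw=e^{c_0x/2}W,\qquad b=k(1-\rho-U)-c_0/2,$$
with $b\geq\kappa$ for $x\geq C$ and $b\leq-\kappa$ for $x\leq-C$. Integrating from $0$, we get $\rho-U=w(0)h+O(\e)$ in $X$, where $h>0$, $\|h\|\leq C$ and $\ip hU\geq\kappa$. Since $\ip{\rho-U}{\rho+U}=0$, we have $w(0)=O(\e)$, and so $\|\rho-U\|_1\leq C\e$.

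As $\ip{U'}\zeta>0$, the implicit function theorem provides a further translation of size $O(\e)$ after which $\ip{\rho-U}\zeta=0$. This defines the position $\xi(t)$ for large $t$. Differentiating the last condition gives
\begin{equation}\label{c}
(\xi'-c_0)\ip{\rho_x}\zeta=\ip{S-\cN}\zeta ,
\end{equation}
so $|\xi'-c_0|\leq C\e$ by \eqref{weak}. Compactness follows from parabolic estimates, together with \eqref{c} and \eqref{weak} for $\xi'$.

\noindent{\bf Third step: the remaining bounds.} Let $\delta$ be as in \eqref{cone}. In the original frame, $\rho(t',\xi(t')-C_0)\geq1-\delta$ for some constant $C_0$ and all large $t'$. Also $c_0/2\leq\xi'\leq2c_0$. For fixed $x<-C_0$ and large $t$, we can thus write $\xi(t)+x=\xi(t')-C_0$ with $t-t'\geq(|x|-C_0)/(2c_0)$. Then \eqref{cone} gives $(1-\rho)\chi\leq C$ in the limit.

Finally, by \eqref{order}, the limit $u$ is nonincreasing in $\theta$ and $u/\varphi_\alpha$ is nondecreasing. Lemma \ref{eig} then gives $u\leq\rho\,\varphi_\alpha(\theta_-)\leq\rho/\ell_\alpha\leq C\rho/\e$.
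\end{proof}

Let $\mathcal K$ be the set of positive entire solutions $(u,c)$ satisfying \eqref{class}. The bounds on $\|\rho-U\|_1$ and $(1-\rho)\chi$ imply $\|\rho-U\|_\infty=o(1)$ on $\mathcal K$.

\subsection{The trait distribution at the front}

Let $(u,c)\in\mathcal K$. We use the variable $y=(\theta-\theta_-)/\e\in I=(0,L/\e)$ and replace $u$ by $\e u$, so that $\rho=\int_Iu\,\d y$ and $u\leq C\rho$. With $\sigma=1-\rho$, $g(r)=(r-\theta_-)(1-r)$ and $Mw=\int_Iyw\,\d y$, we have
$$
u_t=\cL u:=(A+B)u+\e(u_{yy}-\sigma yu),\qquad\rho_t=(A+B)\rho-\e\sigma Mu,
$$
where
$$A=\partial_x^2+c_0\partial_x+g(U),\qquad B=(c-c_0)\partial_x+g(\rho)-g(U).$$
For functions of $(x,y)$, products and norms now include integration over $I$. For fixed $\e$, all the norms below are bounded for $t\in\R$. We repeatedly use that a bounded function with $Y'\leq-\kappa Y+K$ on $\R$ satisfies $Y\leq K/\kappa$.

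The operator $A$ governs the inside dynamics of pushed fronts \cite{GGHR}. It is self-adjoint in $X$, its essential spectrum is negative, and $AU=0$. Let $\hat U=U/\|U\|$, and let $w^\perp$ be the projection of $w$ on the orthogonal complement of $U$ in $X$, for each $y$. Then $\ip{Aw}w\leq-\kappa\|w^\perp\|_1^2$. We set
$$
\tn w^2=\|w^\perp\|_1^2+\e\|w_y\|^2+\e\|w\|^2,\qquad\sigma_0=\ip{(1-U)\hat U}{\hat U}=\frac{c_0}{2k}=\frac12-\theta_- .
$$
Since $\ip{\sigma\hat U}{\hat U}=\sigma_0+O(\e)$, we have
\begin{equation}\label{avg}
|\ip{(\sigma-\sigma_0)w}{\tilde w}|\leq C\big(\e\|w\|\|\tilde w\|+\|w^\perp\|\|\tilde w\|+\|w\|\|\tilde w^\perp\|\big).
\end{equation}
By \eqref{class}, $\|B\hat U\|+\|B^*\hat U\|\leq C\e$ and $\ip{Bw^\perp}{w^\perp}=o(1)\|w^\perp\|^2$. Let $\mu(t)=\ip{B\hat U}{\hat U}=O(\e)$. Using $\sigma\geq0$ and \eqref{avg}, we obtain for each $K>0$, in the sense of quadratic forms,
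\begin{equation}\label{form}
\ip{\cL w}w\leq\mu\|w\|^2-\kappa\|w^\perp\|_1^2-\e\|w_y\|^2-\e\sigma_0\ip{\min(y,K)w}w+C_K\sqrt\e\,\tn w^2 .
\end{equation}
Now $\ip{\cL w}{e^{2jy}w}=\ip{\cL(e^{jy}w)}{e^{jy}w}+\e j^2\|e^{jy}w\|^2$. Taking $K=K_j$ large, we deduce for each fixed $j\geq1$ and small $\e$ that
\begin{equation}\label{weight}
\ip{\cL w}{e^{2jy}w}\leq-\kappa\tn{e^{jy}w}^2+C_j\e\|w\mathbf 1_{y<K_j}\|^2 .
\end{equation}

Let $(\mu_0,\Phi)$ be the principal Neumann eigenpair of $-\partial_y^2+\sigma_0y$ on $I$, with $\int_I\Phi=1$. Let $\Pi$ be the orthogonal projection on the complement of $\Phi$ in $L^2(I)$. The potential being confining, $e^{jy}\Phi$ is bounded in $H^1(I)$ for each $j$. As $\e\to0$, $(\mu_0,\Phi)$ converges to the principal Neumann eigenpair of the Airy operator on the half-line. In particular
\begin{equation}\label{airy}
y_0:=M\Phi=\mu_0/\sigma_0=\omega\sigma_0^{-1/3}+o(1).
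\end{equation}
By compactness, the spectral gap of the Airy operator persists for the potential $\sigma_0\min(y,K)$ on $I$, when $K$ is large and $\e$ small. Thus \eqref{form} gives
\begin{equation}\label{gap}
\ip{\cL w}w\leq(\mu-\e\mu_0-\kappa\e)\|w\|^2+C\sqrt\e\,\tn w^2\qquad\text{if }w=\Pi w .
\end{equation}

\begin{claim}\label{apriori}
One has $\|e^{jy}u\|\leq C_j$. The function $s(t)=\ip u{\hat U\Phi}$ satisfies $\kappa\leq s\leq C$ and $\mu-\e\mu_0=s'/s+O(\e^2)$.
\end{claim}

\begin{proof}
Interpolation on $(0,K_j)$ gives $\|u\mathbf 1_{y<K_j}\|^2\leq\eta\|(e^{jy}u)_y\|^2+C_{j,\eta}\|\rho\|^2$ for any $\eta>0$. By \eqref{weight}, $Y=\|e^{jy}u\|^2$ then satisfies $Y'\leq-\kappa\e Y+C_j\e$, which proves the first bound. It follows that
$$\tfrac12\tfrac{\d}{\d t}\|u^\perp\|^2=\ip{\cL u}{u^\perp}\leq-\kappa\|u^\perp\|^2+C\e\|u^\perp\|,$$
so $\|u^\perp\|\leq C\e$.

The nonnegative function $y\mapsto\ip{u(t,\cdot,y)}{\hat U}_X$ has integral at least $\kappa$ and first moment at most $C$. As $\Phi$ is bounded below on bounded sets, we get $\kappa\leq s\leq C$. Finally, by \eqref{avg} and the bound on $u^\perp$,
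$$s'=\ip u{\Phi B^*\hat U}-\e\mu_0s+\e\ip{(\sigma_0-\sigma)u}{\hat Uy\Phi}=(\mu-\e\mu_0)s+O(\e^2).$$
\end{proof}

The deviation $z=u-\rho\Phi$ satisfies $\int_Iz\,\d y=0$ and
\begin{equation}\label{z}
z_t=\cL z+\e\sigma\Phi Mz+\e\rho(\sigma_0-\sigma)(y-y_0)\Phi .
\end{equation}

\begin{claim}\label{lin}
Let $v_t=\cL v+\e\sigma\Phi Mv+h$ with Neumann conditions and $\int_Iv\,\d y=0$, and let $V=e^yv$. There is $\cE(t)$ such that $\|V\|^2\leq\cE\leq C\|V\|^2$ and
$$\cE'+\kappa\tn V^2\leq C|\ip{e^yh}V|+C|\ip h{\Pi v}| .$$
\end{claim}

\begin{proof}
Write $v=\Pi v+a(t,x)\Phi$. Splitting $\int_Iv\,\d y=0$ at a large value of $y$, we get $\|v\|\leq\eta\|V\|+C_\eta\|\Pi v\|$ for any $\eta>0$. Moreover $|\ip{\sigma\Phi Mv}{e^{2y}v}|\leq C\|V\|\|v\|$. Hence \eqref{weight} gives
$$\tfrac12\tfrac{\d}{\d t}\|V\|^2\leq-\kappa\tn V^2+C\e\|\Pi v\|^2+\ip{e^yh}V .$$
Next we test the equation with $\Pi v$. The term $\e\sigma\Phi Mv$ does not contribute. By \eqref{avg},
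$$\ip{\cL(a\Phi)}{\Pi v}=\e\ip{(\sigma_0-\sigma)ay\Phi}{\Pi v}\leq C\sqrt\e\,\tn V^2 .$$
Since $\tn{\Pi v}\leq C\tn V$, \eqref{gap} and Claim \ref{apriori} give
$$\tfrac12\tfrac{\d}{\d t}\|\Pi v\|^2\leq(s'/s-\kappa\e)\|\Pi v\|^2+C\sqrt\e\,\tn V^2+\ip h{\Pi v}.$$
We take $\cE=\|V\|^2+C_1s^{-2}\|\Pi v\|^2$ with $C_1$ large, and then $\e$ small.
\end{proof}

We apply Claim \ref{lin} to \eqref{z}. By \eqref{avg} and $\|\rho^\perp\|\leq C\e$, its right-hand side is at most $C\e\tn V$. Hence $\cE'+\kappa\e\cE\leq C\e^2$, and $\|e^yz\|^2\leq C\e$. Interpolating with Claim \ref{apriori}, we get $\|e^{jy}z\|=o(1)$ for each fixed $j$. We also have, with Lebesgue measure,
\begin{equation}\label{zsmall}
\iint_{\R\times I}\chi^{-2}e^{4y}z^2\,\d x\,\d y=o(1).
\end{equation}
Indeed, the part $x>0$ is at most $\|e^{2y}z\|^2$. For $x<0$, let $p=c_0/\gamma$ and write the integrand as $(e^{c_0x}e^{4py}z^2)^{1/p}(e^{\gamma p'x}z^2)^{1/p'}$. H\"older's inequality concludes, since $u\leq C\rho$ gives $\int_Iz^2\,\d y\leq C$ for every $x$.

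\subsection{Uniqueness of the limit and conclusion}

\begin{proof}[Proof of Theorem \ref{T4}]
{\bf First step: $\mathcal K$ has at most one element.} Take $(u_i,c_i)\in\mathcal K$, $i=1,2$, and index accordingly the objects attached to them. Set
$$\varrho=\rho_1-\rho_2,\qquad\psi=\chi\varrho,\qquad d=c_1-c_2,\qquad v=z_1-z_2,\qquad V=e^yv .$$
Since $Mu_i=y_0\rho_i+Mz_i$, we have
\begin{equation}\label{drho}
\varrho_t=\varrho_{xx}+c_1\varrho_x+Q\varrho+d\,\partial_x\rho_2-\e\sigma_1Mv,
\end{equation}
where $Q=\int_0^1f_0'(\rho_2+\tau\varrho)\,\d\tau+\e Mu_2-\e\sigma_1y_0$. The quantity $\e Mu_2=\rho_2(\tb_2-\theta_-)$ is at most $L$ everywhere, and at most $C\e$ for $x\geq-R$ by \eqref{class}. Hence
$$Q\leq f_0'(U)+L\mathbf 1_{x<-R}+o(1).$$
Testing \eqref{drho} with $\zeta$ and using $\ip\varrho\zeta=0$, we get
\begin{equation}\label{d}
|d|\leq C\|\psi\|_1+C\e\|V\| .
\end{equation}
We now test \eqref{drho} with $\chi^2\varrho$. We have $\ip{\varrho_{xx}+c_0\varrho_x}{\chi^2\varrho}\leq-\|\psi_x\|^2+\gamma^2\|\psi\|^2$ and $\ip\psi{\chi U'}=0$. The latter and an integration by parts give
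$$|\ip{\partial_x\rho_2}{\chi^2\varrho}|\leq C\|\chi(\rho_2-U)\|\,\|\psi\|_1=o(1)\|\psi\|_1,$$
because $2\gamma<c_0$. Using Claim \ref{coer}, \eqref{d} and $\sigma_1\chi\leq C$, we obtain
\begin{equation}\label{e1}
\tfrac{\d}{\d t}\|\psi\|^2+\kappa\|\psi\|_1^2\leq C\e^2\|V\|^2 .
\end{equation}

On the other hand, \eqref{z} gives $v_t=\cL_1v+\e\sigma_1\Phi Mv+h$ with
\begin{align*}
h={}&d\,\partial_xz_2+(g(\rho_1)-g(\rho_2))z_2+\e\varrho\,(yz_2-\Phi Mz_2)\\
&+\e\big[\rho_1(\sigma_0-\sigma_1)-\rho_2(\sigma_0-\sigma_2)\big](y-y_0)\Phi .
\end{align*}
For the first term we integrate by parts in $x$ and use $\|e^yz_2\|=o(1)$. For the next two we use \eqref{zsmall} and $|\varrho|\leq C\|\psi\|_1\chi^{-1}e^{-c_0x/2}$. The last bracket is $O(|\varrho|)$. Therefore
$$|\ip{e^yh}V|+|\ip h{\Pi v}|\leq o(1)\,(|d|+\|\psi\|_1)\,\|V\|_1 .$$
Since $\|V\|_1\leq C\e^{-1/2}\tn V$, Claim \ref{lin} and \eqref{d} yield
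\begin{equation}\label{e2}
\cE'+\kappa\e\cE\leq o(1)\,\e^{-1}\|\psi\|_1^2 .
\end{equation}
Let $Y=\|\psi\|^2+C_2\e\cE$, with $C_2$ large and then $\e$ small. By \eqref{e1} and \eqref{e2}, $Y'\leq-\kappa\e Y$ on $\R$. As $Y$ is bounded, it vanishes. Thus $u_1=u_2$, and $c_1=c_2$ by \eqref{d}.

\noindent{\bf Second step: convergence.} Data satisfying \eqref{prep} exist, so $\mathcal K$ is nonempty by Lemma \ref{locate}. It is invariant under time translations. Its only element is therefore independent of time, and defines $(\mathcal U_\alpha,c_\alpha)$. By \eqref{class} and the observation following Lemma \ref{shape}, $\mathcal U_\alpha$ has the stated limits at $\pm\infty$.

Lemma \ref{locate} now shows that $\xi'\to c_\alpha$ and $u(t,\cdot+\xi(t),\cdot)\to\mathcal U_\alpha$ locally uniformly. The convergence is uniform ahead of the front, since $\rho(t,x+\xi(t))\leq Ce^{-c_0x/2}$ and $u/\rho$ is bounded. Now let $t_n\to+\infty$ and $x_n\geq0$ with $\xi(t_n)-x_n\to+\infty$. Then $\rho(t+t_n,x+x_n)\to1$ for all $(t,x)$. For bounded $x_n$ this is the invasion property, and for $x_n\to+\infty$ it follows from \eqref{cone} as in Lemma \ref{locate}. Hence $u(t_n,x_n,\cdot)\to1/L$, and the convergence is uniform on $x\geq0$. The half-line $x\leq0$ is treated by reflection.

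\noindent{\bf Third step: the speed.} The total density of the front satisfies
$$\cN+(c_\alpha-c_0)\rho'=\e\sigma(y_0\rho+Mz).$$
We take the product with $U'$. Since $U''+P'(U)U'=0$, \eqref{weak} gives
$$\ip\cN{U'}=-\ip W{(P'(\rho)-P'(U))U'}=O(\e^2).$$
In $X$ we have $\rho'=U'+O(\e)$ and
$$\sigma(y_0\rho+Mz)=y_0U(1-U)+o(1)=-\sqrt2\,y_0U'+o(1).$$
Hence $c_\alpha=c_0-\sqrt2\,y_0\e+o(\e)$, which is \eqref{speed} by \eqref{airy}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACR} M. Alfaro, J. Coville and G. Raoul, Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait, Comm. Partial Differential Equations 38 (2013), 2126--2154.
\bibitem{AD} M. Alfaro and A. Ducrot, Population invasion with bistable dynamics and adaptive evolution: the evolutionary rescue, Proc. Amer. Math. Soc. 146 (2018), 4787--4799.
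\bibitem{AGHR} M. Alfaro, L. Girardin, F. Hamel and L. Roques, When the Allee threshold is an evolutionary trait: persistence vs.\ extinction, J. Math. Pures Appl. 155 (2021), 155--191.
\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, Arch. Ration. Mech. Anal. 247 (2023), arXiv:2208.02880.
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BJS} H. Berestycki, T. Jin and L. Silvestre, Propagation in a non local reaction diffusion equation with spatial and genetic trait structure, Nonlinearity 29 (2016), 1434--1466.
\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson logarithmic delay in the cane toads equations, Quart. Appl. Math. 75 (2017), 599--634.
\bibitem{EP} P. Erm and B. L. Phillips, Evolution transforms pushed waves into pulled waves, Amer. Nat. 195 (2020), E87--E99.
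\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{Fujita} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
\bibitem{GR} T. Gallay and E. Risler, A variational proof of global stability for bistable travelling waves, Differential Integral Equations 20 (2007), 901--926.
\bibitem{GGHR} J. Garnier, T. Giletti, F. Hamel and L. Roques, Inside dynamics of pulled and pushed fronts, J. Math. Pures Appl. 98 (2012), 428--449.
\bibitem{HR} K. P. Hadeler and F. Rothe, Travelling fronts in nonlinear diffusion equations, J. Math. Biol. 2 (1975), 251--263.
\bibitem{KW} A. R. Kanarek and C. T. Webb, Allee effects, adaptive evolution, and invasion success, Evol. Appl. 3 (2010), 122--135.
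\bibitem{MN} C. B. Muratov and M. Novaga, Global exponential convergence to variational traveling waves in cylinders, SIAM J. Math. Anal. 44 (2012), 293--315.
\bibitem{Rothe} F. Rothe, Convergence to pushed fronts, Rocky Mountain J. Math. 11 (1981), 617--634.
\end{thebibliography}

\end{document}
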